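\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\LL{\mathbb{L}}
\def\an{\mathrm{an}}
\def\alg{\mathrm{alg}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}

\title[Riemann's existence theorem without a lattice]{Riemann's existence theorem for $\ell$-adic local systems without a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article concerns étale $\Q_\ell$-local systems, in the sense of de Jong, on analytic spaces over an algebraically closed non-archimedean field of mixed characteristic $(0,p)$, with $p\neq\ell$. Such a local system need not contain a lattice, and then the $p$-adic Riemann existence theorem does not apply to it. We prove that the theorem holds all the same. On an annulus, the local system is of Kummer type away from two collars whose width depends only on $p$, $\ell$ and the rank. On the complement of a strict normal crossings divisor, it has a lattice near each point of the divisor. We deduce that, on a smooth algebraic variety, it has finite dimensional cohomology and becomes tame on a finite cover, which can be taken étale for a curve.
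\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{}\label{notation}
We fix a complete algebraically closed non-archimedean field $C$ of characteristic $0$, with residue field $k$ of characteristic $p>0$, and a prime $\ell\neq p$. The valuation $v$ of $C$ is normalized by $v(p)=1$. Analytic spaces are good Hausdorff Berkovich spaces over $C$. For an interval $I\subset\R$, we write $A(I)$ for the annulus in the affine line defined by $v(z)\in I$. Thus $A(]0,\infty[)$ is the punctured open unit disc and $A(\R)=\mathbb{G}_m^{\an}$. The \emph{Kummer cover} of degree $n$ of $A(I)$ is the cover $z=w^n$. Together, these covers form a tower of group $\widehat{\Z}(1)$.

\subsection{}
A connected finite étale cover of the punctured disc need not be a Kummer cover, as the equation $w^p=1+z$ shows. Gabber (unpublished) and Lütkebohmert \cite{Lut} proved that it becomes a disjoint union of Kummer covers over a smaller punctured disc, whose radius depends on the degree. This is the local form of the $p$-adic Riemann existence theorem. Its higher dimensional versions are due to Lütkebohmert, to Hansen \cite{Han} and to Diao, Lan, Liu and Zhu \cite{DLLZ}. They underlie the six functor formalism of Bhatt and Hansen for Zariski-constructible sheaves \cite{BH}.

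\subsection{}
Lütkebohmert's proof follows the discriminant of the cover as the radius varies. Cohen, Temkin and Trushin \cite{CTT} studied the corresponding different function for all finite generically étale morphisms of curves. For sheaves, Huber \cite{Hub01} introduced Swan conductors on rigid curves. Ramero \cite{Ram} gave a second proof of the existence theorem, as well as a break decomposition for local systems with bounded ramification, and Bah \cite{Bah} described the variation of the Abbes--Saito conductor on a disc. The sheaves to which these results apply have finite or profinite monodromy on each affinoid.

\subsection{}\label{problem}
General $\ell$-adic local systems do not have this property. De Jong \cite{dJ} attached to a connected analytic space $X$ a topological group $\pi_1(X)$, usually not compact, whose profinite completion $\pi_1^{\alg}(X)$ classifies the finite étale covers. He showed that the $\Q_\ell$-local systems of rank $n$ on $X$ correspond to the continuous homomorphisms $\pi_1(X)\to\GL_n(\Q_\ell)$ \cite[4.2]{dJ}. Such a local system has a $\Z_\ell$-lattice locally, but perhaps not globally, even when $X$ is compact. An example is the character of the topological fundamental group $\Z$ of a Tate curve which sends $1$ to $\ell$.

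The question is then whether the existence theorem holds without a lattice. A neighborhood of a puncture is not compact, so one might have to change the lattice infinitely often on approaching it. With $\Q_p$-coefficients this does happen. The logarithm makes the disc $|x-1|<1$ into an étale covering of the affine line of group $\mu_{p^\infty}$, which stays connected over $|z|>R$ for every $R$. The associated extension of $\Q_p$ by $\Q_p(1)$ therefore has no lattice near infinity. To our knowledge, the question has not been decided for $\ell\neq p$. We answer it in the affirmative, in every dimension.

\subsection{}\label{groups}
Only two properties of $\GL_n(\Q_\ell)$ play a role. Throughout the article, $G$ is a locally profinite group and $m\geq 0$ is an integer such that
\begin{itemize}
\item[(a)] $G$ has an open pro-$\ell$ subgroup;
\item[(b)] every pro-$p$ subgroup of $G$ has order at most $p^m$.
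\end{itemize}
If $E$ is a non-archimedean local field with residue field $\kappa$ of characteristic $\ell$, then $\GL_n(E)$ is such a group, because its pro-$p$ subgroups embed in $\GL_n(\kappa)$. Discrete groups whose finite $p$-subgroups have bounded order are further examples. We put
\begin{equation}
c=(2m+1)p^{2m}.
\end{equation}
For an open interval $I={]a,b[}$, bounded or not, we put $I^{c}={]a+c,b-c[}$.

\begin{thm}\label{annulus}
Let $I$ be an open interval with $I^c\neq\emptyset$ and $\rho:\pi_1(A(I))\to G$ a continuous homomorphism. Then the restriction of $\rho$ to $A(I^c)$ factors through a continuous homomorphism $\widehat{\Z}(1)\to G$.
\end{thm}

\begin{thm}\label{extension}
Let $X$ be a smooth connected analytic space, $D\subset X$ a strict normal crossings divisor and $\rho:\pi_1(X-D)\to G$ a continuous homomorphism. Every point of $X$ has a neighborhood $V\simeq S\times B^r$, with $S$ a connected affinoid, $B$ an open disc and $D\cap V=\{z_1\cdots z_r=0\}$, such that the restriction of $\rho$ to $V-D$ factors through $\pi_1^{\alg}(S)\times\widehat{\Z}(1)^r$.

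In particular, every $\Q_\ell$-local system on $X-D$ has a lattice locally on $X$.
\end{thm}

We say that $\rho$ is \emph{locally pro-$\ell$} if every point has a connected open neighborhood whose fundamental group is sent into a pro-$\ell$ subgroup of $G$. This is a strong form of tameness (Lemma \ref{tame}).

\begin{thm}\label{global}
Let $X$ be a smooth connected algebraic variety over $C$ and $\rho:\pi_1(X^{\an})\to G$ a continuous homomorphism.
\begin{enumerate}
\item[$(i)$] There is a finite surjective morphism $X'\to X$, with $X'$ normal and connected, such that $\rho$ is locally pro-$\ell$ on $X'^{\an}$.
\item[$(ii)$] If $X$ is a curve, then $X'\to X$ can be chosen étale.
\end{enumerate}
\end{thm}

In the presence of a lattice, one proves $(ii)$ by reducing modulo $\ell$. In general, nothing guarantees that the image of $\rho$ has enough finite quotients, and the cover has to be built by other means. We do not prove $(ii)$ in higher dimension. Tame coverings are related to semistable models in the work of Achinger, Lara and Youcis \cite{ALY}.

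\begin{cor}\label{consequences}
\begin{enumerate}
\item[$(i)$] If $X$ is a smooth algebraic variety over $C$ and $\LL$ is a $\Q_\ell$-local system on $X^{\an}$, the pro-étale cohomology groups $H^i(X^{\an},\LL)$ are finite dimensional.
\item[$(ii)$] Every $\Q_\ell$-local system on $(\mathbb{G}_m^r)^{\an}$ comes from a representation of $\widehat{\Z}(1)^r$.
\item[$(iii)$] A connected Galois étale covering of a smooth algebraic curve is tempered in the sense of André {\rm\cite{And}} as soon as the finite $p$-subgroups of its Galois group have bounded order.
\end{enumerate}
\end{cor}

The logarithm shows that condition \ref{groups}(b) cannot be removed from these results. The normal crossings hypothesis in Theorem \ref{extension} is also needed (Remark \ref{lines}). We have made no attempt to optimize $c$.

\subsection{}
The proof of Theorem \ref{annulus} has two ingredients. The first is a version of Lütkebohmert's theorem in which the collar depends only on the $p$-parts of the \emph{stabilizers of points}, the degree of the cover and its $p$-part being arbitrary (Proposition \ref{finite}). We use his method: the different is a bounded convex function of the radius. What has to be added is a lower bound on its nonzero slopes that does not involve the degree.

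The second ingredient produces a finite cover to which the first applies (Proposition \ref{patching}). We cut a compact piece of the curve into finitely many parts on which $\rho$ has compact image. On each part, a finite cover kills the wild ramification. We correct these covers by $\ell$-covers until they agree along the connecting annuli, and we glue them. The idea of matching covers along their boundaries comes from the proof of the residual finiteness of Haken $3$-manifold groups \cite{Hem}. All control of the degree is lost in the gluing, but the $p$-parts of the stabilizers remain bounded by $p^m$.

\subsection{}
Section \ref{prelim} collects what we need on étale coverings. The two ingredients are established in sections \ref{different} and \ref{covers} and combined in section \ref{proof1}. Section \ref{proof2} passes to higher dimension, and section \ref{proof3} treats algebraic varieties.

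\section{Preliminaries on étale coverings.}\label{prelim}

\subsection{}
A morphism $Y\to X$ is an \emph{étale covering} if every point of $X$ has an open neighborhood over which $Y$ is a disjoint union of finite étale covers. For $X$ connected, $\pi_1(X)$ is the automorphism group of the fiber functor at a geometric point. Any two fiber functors are isomorphic. Each of them is fully faithful as a functor to discrete $\pi_1(X)$-sets, and it identifies the connected coverings with the transitive sets \cite[2.9, 2.10]{dJ}. A \emph{Galois $\ell$-cover} is a connected finite étale Galois cover whose group is an $\ell$-group.

\subsection{}\label{bounded}
Let $\rho:\pi_1(X)\to G$ be continuous and $V\to X$ a morphism with $V$ connected. We denote by $M(V)$ the closure of the image of $\pi_1(V)$ in $G$, which is well defined up to conjugacy. We say that $\rho$ is \emph{bounded} on $V$ if $M(V)$ is compact. In that case $M(V)$ is a quotient of $\pi_1^{\alg}(V)$, and it has an open normal pro-$\ell$ subgroup by \ref{groups}(a). For $G=\GL_n(\Q_\ell)$, boundedness amounts to the existence of a lattice on $V$.

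For a compact open subgroup $U\subset G$, let $T_U\to X$ be the connected covering with fiber $\rho(\pi_1(X))U/U$. Then $\rho$ is bounded on $V$ if and only if one, or equivalently every, connected component of $T_U\times_XV$ is finite over $V$. In particular, $\rho$ is bounded near each point of $X$.

\begin{lem}\label{glue}
Let $(X_i)$ be a covering of $X$ by connected open subsets which contain the base point and have connected pairwise intersections. If a compact subgroup $H\subset G$ contains all the $M(X_i)$, then it contains $M(X)$.
\end{lem}

\begin{proof}
The points of the fiber of $T_U$ that lie in $HU/U$ form a set stable under each $\pi_1(X_i)$. They define an open and closed subspace of $T_U$ over each $X_i$. These subspaces agree over the $X_i\cap X_j$, so their union is open, closed and nonempty, hence equal to $T_U$. Thus $M(X)\subset HU$ for every $U$.
\end{proof}

\subsection{}\label{facts}
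We use the following facts on annuli.
\begin{itemize}
\item[(i)] A connected finite étale Galois cover of degree prime to $p$ of an open disc is trivial. Such a cover of an open annulus is a Kummer cover, for any choice of coordinate \cite[\S 6.3]{Ber93}.
\item[(ii)] Let $Y\to A([a,b])$ be finite étale, with $a,b\in v(C^\times)$. There is a subdivision $a=t_0<\cdots<t_n=b$ in $v(C^\times)$ such that $Y$ is a disjoint union of open annuli over each $A(]t_{i-1},t_i[)$. This is a consequence of semistable reduction \cite[Lemma 2.3]{Lut}.
\item[(iii)] A Kummer cover of $A(I)$ remains connected over $A(J)$ for each nonempty subinterval $J$.
\end{itemize}
We say that a covering of $A(I)$ is \emph{of Kummer type} if it is a disjoint union of Kummer covers. We say that $\rho$ is of Kummer type on $A(I)$ if all the $T_U$ are, that is, if $\rho$ factors there through $\widehat{\Z}(1)$. In this case $M(A(J))=M(A(I))$ for $J\subset I$, by (iii).

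For $I$ open, a covering is of Kummer type if it is so over $A(J)$ for every relatively compact open $J\subset I$. Indeed, by (iii), the degree of the component through a given point is independent of $J$, and the pointed isomorphisms with the Kummer cover of that degree are unique, so they glue.

\begin{lem}\label{tame}
A locally pro-$\ell$ homomorphism $\rho$ on an open disc is trivial. On an open annulus, it is of Kummer type.
\end{lem}

\begin{proof}
In the disc, let $\Sigma$ be the set of points $x$ such that $\rho$ is nontrivial on every open subdisc containing $x$. It is closed. Write $y\leq x$ if every open subdisc containing $x$ contains $y$. The sets $\{y\mid y\leq x\}$ are compact, so $\Sigma$, if nonempty, has a minimal element $x$.

Choose a neighborhood $V=B-\bigcup_iB_i$ of $x$ with $M(V)$ pro-$\ell$, where $B$ is an open disc and the $B_i$ are finitely many disjoint closed discs. After shrinking $B$, we may assume that the maximal point of each $B_i$ is smaller than $x$. By minimality, $\rho$ is then trivial on open discs $B_i'\supset B_i$, which we may take disjoint and contained in $B$. Attaching them to $V$ one at a time, we get $M(B)=M(V)$ from Lemma \ref{glue}. This group is trivial by \ref{facts}(i), a contradiction. So $\Sigma$ is empty, and $\rho$ is trivial by Lemma \ref{glue} applied to an exhaustion by subdiscs.

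In an annulus, each point of the skeleton has a neighborhood $V=A(J)-\bigcup_iB_i$ with $M(V)$ pro-$\ell$, where $J$ is open and the $B_i$ are finitely many disjoint closed discs. By the case of a disc and Lemma \ref{glue}, we have $M(A(J))=M(V)$. So $\rho$ is of Kummer type on $A(J)$. For two overlapping intervals $J$, the groups $M(A(J))$ therefore coincide. Applying Lemma \ref{glue} along chains of such intervals, and then to an exhaustion, we see that the whole annulus has this same pro-$\ell$ group. We conclude by \ref{facts}(i).
\end{proof}

\section{Variation of the different of a Galois cover.}\label{different}

\begin{lem}\label{normalform}
Let $W$ be an open annulus and $W\to A(I)$ a finite étale Galois cover of degree $d$, with $v(d)\leq m$. There are a coordinate $\xi$ on $W$ and a divisor $e$ of $d$, with $d/e\leq p^{2m}$, such that
\begin{equation}\label{normalform 1}
z=\xi^d(1+h),\qquad h=\sum_{i\neq0}h_i\xi^{ei},\qquad |h_i\xi^{ei}|<1\ \text{ on } W.
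\end{equation}
If $I={]a,b[}$, the cover is a Kummer cover over $A(]a+c_1,b-c_1[)$, where $c_1=(m+1)p^{2m}$.
\end{lem}

\begin{proof}
A unit on an open annulus has one term of its Laurent series that dominates all the others everywhere. Hence $z=\xi^d(1+h)$ with $|h|<1$, for a suitable coordinate $\xi$. The Galois group $\Gamma$ preserves $|z|$, hence $|\xi|$. So $\sigma\xi=c_\sigma\xi(1+h_\sigma)$ for $\sigma\in\Gamma$, with $c_\sigma\in C$, $|c_\sigma|=1$ and $|h_\sigma|<1$. Reducing $c_\sigma$ gives a character $\overline{\chi}:\Gamma\to k^\times$.

If $\sigma\in\ker\overline{\chi}$ has order prime to $p$, the average of the $\sigma^j\xi$ is a coordinate fixed by $\sigma$, so $\sigma=1$. Thus $P=\ker\overline{\chi}$ is a $p$-group, of order at most $p^m$, and $\Gamma=P\rtimes\langle\tau\rangle$ with $\tau$ of order prime to $p$. Let $\Delta$ be the centralizer of $P$ in $\langle\tau\rangle$ and $e$ its order. By Burnside's theorem, $\langle\tau\rangle/\Delta$ acts faithfully on the Frattini quotient $\mathbb{F}_p^s$ of $P$. An element of $\GL_s(\mathbb{F}_p)$ has order at most $p^s$. Hence $d/e\leq p^{2m}$.

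Let $\chi:\Delta\to\mu_e(C)$ be the isomorphism lifting $\overline{\chi}$. Replace $\xi$ by the coordinate $e^{-1}\sum_{\sigma\in\Delta}\chi(\sigma)^{-1}\sigma\xi$, on which $\Delta$ acts through $\chi$. Since $z$ is invariant, it is now a series in $\xi^e$. After rescaling $\xi$, we obtain \eqref{normalform 1}.

Where $v(z)=t$, we have $v(h_i\xi^{ei})=v(h_i)+eit/d$. This affine function of $t$ is positive on $I$, and its slope has absolute value at least $p^{-2m}$. For $t\in{]a+c_1,b-c_1[}$, it therefore exceeds $m+1\geq v(d)+1/(p-1)$. There, $w=\xi\exp(d^{-1}\log(1+h))$ is a well defined coordinate and $z=w^d$.
\end{proof}

\subsection{}\label{delta}
Let $I$ be open and $Y\to A(I)$ a finite étale Galois cover. Call $t\in I$ \emph{regular} if $Y$ is a disjoint union of annuli over $A(J)$ for some open interval $J$ containing $t$. By \ref{facts}(ii), the other values form a discrete closed subset of $I$. On one of these annuli, write $z=\xi^d(1+h)$ with $|h|<1$. By étaleness, the function
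\begin{equation}
u=\frac{\xi}{z}\,\frac{dz}{d\xi}
\end{equation}
is a unit. Let $\nu$ be the exponent of its dominant term and $\delta(t)$ the value of $v(u)$ where $v(z)=t$. Then $\delta$ is affine near $t$, of slope $\nu/d$. The Gauss norm of $\xi\,dz/d\xi$ is at most that of $z$, and its coefficient of $\xi^d$ is $d$ times that of $z$. Hence
\begin{equation}\label{delta 1}
0\leq\delta(t)\leq v(d).
\end{equation}
The number $\delta(t)$ is the valuation of the different at any point of $Y$ above the point $t$ of the skeleton. It is independent of the choices made, and it extends to a continuous function on $I$ \cite[\S 4.1]{CTT}. Up to the factor $\deg(Y/A(I))$, it is the additive form of Lütkebohmert's discriminant function.

Let $t_1<t_2$ be regular values in $v(C^\times)$. Let $W$ be a connected component of $Y$ over $A(]t_1,t_2[)$, of degree $d_W$, with $n_j$ ends above $t_j$. Attaching a disc to each end gives a smooth projective curve, of genus $g$ say. The Riemann--Hurwitz formula for wide open curves \cite[\S 4.5]{CTT} reads
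\begin{equation}\label{delta 2}
d_W\bigl(\delta'(t_2)-\delta'(t_1)\bigr)=2g-2+n_1+n_2 .
\end{equation}
For covers of a disc, this computation of the slope by attaching discs is carried out in \cite[\S 4]{Bah}. To check the signs in \eqref{delta 2}, note that $dz/z$ has no zero or pole on $W$. In the coordinates of the attached discs, it has order $\nu_2-1$ at the ends above $t_2$ and $-\nu_1-1$ at those above $t_1$. These orders add up to $2g-2$, by the argument principle applied to the ratio of $dz/z$ and a nonzero rational form. Finally $n_jd_j=d_W$, where $d_j$ and $\nu_j$ are the values of $d$ and $\nu$ at $t_j$.

\begin{prop}\label{finite}
Let $I$ be an open interval and $Y\to A(I)$ a finite étale Galois cover. Assume that the order of the stabilizer of every point of $Y$ has valuation at most $m$. Then $Y$ is of Kummer type over $A(I^c)$.
\end{prop}

\begin{proof}
Write $I={]a,b[}$. If a component of $Y$ over some $A(J)$ is an annulus, its Galois group fixes the points of its skeleton. So Lemma \ref{normalform} applies to it. In the coordinate of that lemma, $u$ is a series in $\xi^e$, so $e$ divides $\nu$. Hence every nonzero slope of $\delta$ has absolute value at least $p^{-2m}$. Moreover, $0\leq\delta\leq m$ by \eqref{delta 1}, and $\delta$ is convex by \eqref{delta 2}.

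If $\delta'(t)>0$ at a regular $t$, then $m\geq\delta(s)-\delta(t)\geq p^{-2m}(s-t)$ for all $s\in{]t,b[}$. So $b-t\leq mp^{2m}$. In the same way, $\delta'(t)<0$ implies $t-a\leq mp^{2m}$. Thus $\delta$ is constant on $J={]a+mp^{2m},b-mp^{2m}[}$.

For regular $t_1<t_2$ in $J\cap v(C^\times)$, formula \eqref{delta 2} now gives $g=0$ and $n_1=n_2=1$. Every component $W$ is therefore the complement of two disjoint closed discs in the projective line, that is, an annulus. By Lemma \ref{normalform}, it is a Kummer cover over $A(]t_1+c_1,t_2-c_1[)$. These annuli exhaust $A(I^c)$, and we conclude by \ref{facts}.
\end{proof}

\section{Finite covers attached to a representation.}\label{covers}

We first need an $\ell$-group version of a classical statement on orbifold groups \cite{Fox}.

\begin{lem}\label{orbifold}
Let $\Pi$ be the group with generators $\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g,\gamma_1,\ldots,\gamma_s$ and the relation $\prod_i[\alpha_i,\beta_i]\,\gamma_1\cdots\gamma_s=1$. Let $a_1,\ldots,a_s$ be powers of $\ell$ and put $J=\{j\mid a_j>1\}$. If $g=0$, assume that $|J|\neq1$, and that $a_j=a_{j'}$ if $J=\{j,j'\}$. Then $\Pi$ has a finite quotient of $\ell$-power order in which each $\gamma_j$ has order exactly $a_j$.
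\end{lem}

\begin{proof}
Taking products, it suffices to find, for each $j\in J$, a homomorphism to a finite $\ell$-group which kills all the $\gamma_i^{a_i}$ and sends $\gamma_j$ to an element of order $a_j$. Generators that are not mentioned are sent to $1$.

If $g\geq1$, send $\alpha_1,\beta_1$ to the standard generators of the Heisenberg group over $\Z/a_j$, and $\gamma_j$ to the inverse of their commutator. If $g=0$ and $J=\{j,j'\}$, send $\gamma_j,\gamma_{j'}$ to $1,-1\in\Z/a_j$.

If $g=0$ and $|J|\geq3$, choose two other indices $i,i'\in J$. Send $\gamma_i,\gamma_{i'}$ to the two generators of $\Z/\ell*\Z/\ell$. The relation determines the image of $\gamma_j$, which has infinite order. This free product has a free normal subgroup of index $\ell^2$, so it is residually a finite $\ell$-group. It thus has a finite $\ell$-quotient in which $\gamma_j$ has order at least $a_j$. Dividing by a central subgroup of order $\ell$ divides this order by $1$ or $\ell$. Repeating the operation, we reach the order $a_j$.
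\end{proof}

\begin{prop}\label{patching}
Let $\overline{X}$ be the analytification of a smooth connected projective curve, $X\subset\overline{X}$ a connected open subset and $Z\subset X$ a compact connected strictly analytic domain. Let $\rho:\pi_1(X)\to G$ be continuous. There exist finitely many connected open subsets $X_s\subset X$, with finite boundaries and covering $Z$, and a finite étale surjective morphism $Y\to\bigcup_sX_s$, such that for each $s$:
\begin{enumerate}
\item[$(i)$] $\rho$ is bounded on $X_s$;
\item[$(ii)$] there is an open normal pro-$\ell$ subgroup of $M(X_s)$, defining a Galois cover $Y_s\to X_s$, such that every connected component of $Y$ over $X_s$ is a Galois $\ell$-cover of $Y_s$.
\end{enumerate}
In particular, $\rho$ is locally pro-$\ell$ on $Y$.
\end{prop}

\begin{proof}
\emph{The pieces.} Choose finitely many connected strictly affinoid domains $W_j\subset X$ on which $\rho$ is bounded and whose interiors cover $Z$. The boundaries of $Z$ and of the $W_j$ are finite sets of points of type $2$. By semistable reduction \cite[\S 3, \S 4]{BPR}, they lie in a finite set $\Sigma$ of such points whose complement in $\overline{X}$ is a disjoint union of open discs and of finitely many open annuli, each annulus having two distinct endpoints. We call these annuli \emph{edges}.

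The \emph{star} of $s\in\Sigma$ is the union of $s$ and of the components of $\overline{X}-\Sigma$ adjacent to $s$. A component that meets $Z$, or $W_j$, is contained in it. So the stars of the points of $\Sigma_0=\Sigma\cap Z$ cover $Z$, and each of them lies in some $W_j$. For $s\in\Sigma_0$, choose an open normal pro-$\ell$ subgroup of the compact group $M(\text{star of }s)$. It defines a finite Galois cover of the star.

Let $\epsilon$ be an edge with at least one endpoint in $\Sigma_0$. By \ref{facts}(ii), it contains a relatively compact concentric open annulus $A_\epsilon$, with endpoints of type $2$, over which the covers attached to its endpoints in $\Sigma_0$ are disjoint unions of annuli. Let $X_s$ be obtained from the star of $s$ by removing from each edge the part that lies beyond $A_\epsilon$. The $X_s$ still cover $Z$. For $s\neq s'$, the intersection $X_s\cap X_{s'}$ is the disjoint union of the $A_\epsilon$ for the edges joining $s$ and $s'$, and there are no triple intersections. Let $Y_s$ be a connected component of our cover over $X_s$. It is of the form required in $(ii)$. We call the annuli of $Y_s$ above the $A_\epsilon$ its \emph{ends}.

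\emph{The covers of the edges.} Regard $\Gamma_\epsilon=M(A_\epsilon)$ as a quotient of $\pi_1^{\alg}(A_\epsilon)$. All the ends $b$ of $Y_s$ above $A_\epsilon$ correspond to the same open normal subgroup $N_{\epsilon,s}$ of $\Gamma_\epsilon$. This subgroup is $M(b)$. It is pro-$\ell$, hence procyclic by \ref{facts}(i). Let $N_\epsilon$ be the intersection of the $N_{\epsilon,s}$ over the endpoints $s\in\Sigma_0$ of $\epsilon$.

Fix an integer $\lambda$ larger than the $\ell$-adic valuations of all the indices $[\Gamma_\epsilon:N_\epsilon]$. If $\Gamma_\epsilon$ is finite, put $N'_\epsilon=1$. Otherwise $N_\epsilon\simeq\Z_\ell$, and we let $N'_\epsilon$ be its unique open subgroup whose index in $\Gamma_\epsilon$ has $\ell$-part $\ell^\lambda$. In both cases $N'_\epsilon$ is normal in $\Gamma_\epsilon$ and defines a connected Galois cover $B_\epsilon\to A_\epsilon$. For an end $b$ of $Y_s$ above $A_\epsilon$, the space $B_\epsilon$ is the Kummer cover of $b$ of degree
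\begin{equation}
a_b=[N_{\epsilon,s}:N'_\epsilon].
\end{equation}
This number is a power of $\ell$, and $a_b>1$ if and only if $M(b)\neq1$.

\emph{The correction.} Fix $s$. Attaching a disc to each end of $Y_s$ gives a smooth proper analytic curve, which is algebraic \cite[\S 3.4]{Ber90}. Let $g$ be its genus and $Y_s^{\circ}$ the algebraic curve obtained by removing the centers of these discs. By \ref{facts}(i) and GAGA, restriction identifies the Galois $\ell$-covers of $Y_s^\circ$ with those of $Y_s$. So the maximal pro-$\ell$ quotient of $\pi_1^{\alg}(Y_s)$ is the pro-$\ell$ completion of a group $\Pi$ as in Lemma \ref{orbifold}, with one generator $\gamma_b$ for each end. On $Y_s$, the homomorphism $\rho$ factors through this quotient, and $\rho(\gamma_b)$ topologically generates a conjugate of $M(b)$.

Let us check the hypotheses of Lemma \ref{orbifold} for the numbers $a_b$ when $g=0$. The set $J$ consists of the ends with $\rho(\gamma_b)\neq1$. The relation in $\Pi$ gives $|J|\neq1$. If $J=\{b,b'\}$, it shows that $\rho(\gamma_b)$ and $\rho(\gamma_{b'})$ have the same order. If this order is finite, it equals both $a_b$ and $a_{b'}$. If it is infinite, then $a_b$ is $\ell^\lambda$ divided by the $\ell$-part of the order of the stabilizer of $b$ in $\Gal(Y_s/X_s)$, and likewise for $b'$. This Galois group preserves $J$, so the two stabilizers coincide, and again $a_b=a_{b'}$.

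The lemma now provides a Galois $\ell$-cover $Y'_s\to Y_s$ whose components above each end $b$ have degree $a_b$. By \ref{facts}(i), $Y'_s$ is a disjoint union of copies of $B_\epsilon$ over each $A_\epsilon\subset X_s$.

\emph{The gluing.} Let $n_s$ be the degree of $Y'_s$ over $X_s$, and $n$ a common multiple of the $n_s$. Over $X_s$, take $n/n_s$ disjoint copies of $Y'_s$. Over $A_\epsilon$, this gives $n/\deg(B_\epsilon/A_\epsilon)$ copies of $B_\epsilon$, whichever endpoint $s$ is used. Gluing along arbitrary isomorphisms yields $Y$.
\end{proof}

\section{Proof of Theorem \ref{annulus}.}\label{proof1}

\subsection{}
Let $a<b$ be elements of $I\cap v(C^\times)$ with $b-a>2c$, and put $J={]a,b[}$. By \ref{facts}, it suffices to show that $\rho$ is of Kummer type on $A(J^c)$. Apply Proposition \ref{patching} to $X=A(I)$ and $Z=A([a,b])$. Let $Y'\to A(J)$ be the Galois closure of a connected component of $Y$ over $A(J)$. Then $\rho$ is locally pro-$\ell$ on $Y'$.

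Let $x\in A(J)$ and choose $s$ with $x\in X_s$. By Proposition \ref{patching}$(ii)$, the group $\pi_1^{\alg}(X_s)$ acts on a geometric fiber of $Y$ through an extension of $\Gal(Y_s/X_s)$ by an $\ell$-group. A Sylow $p$-subgroup of $\Gal(Y_s/X_s)$ is a quotient of a pro-$p$ subgroup of $G$, so it has order at most $p^m$. The stabilizer of a point of $Y'$ above $x$ is the image of the absolute Galois group of the completed residue field $\mathcal{H}(x)$ in $\Gal(Y'/A(J))$. It is therefore a subquotient of the above extension, and its order has valuation at most $m$.

By Proposition \ref{finite}, any component $W$ of $Y'$ over $A(J^c)$ is a Kummer cover $z=w^n$. By Lemma \ref{tame}, $\rho$ is of Kummer type on $W$ for the coordinate $w$. So every component of every $T_U$ over $A(J^c)$ is dominated by a Kummer cover, and is therefore itself a Kummer cover. \qed

\section{Proof of Theorem \ref{extension}.}\label{proof2}

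The constant $c$ does not depend on the field $C$. We can therefore apply Theorem \ref{annulus} to all the geometric fibers of a family of annuli at once.

\begin{lem}\label{family}
Let $S$ be a connected analytic space, $A=A(I)$ an open annulus and $z_0\in A(C)$. Let $T\to S\times A$ be an étale covering which is of Kummer type on every geometric fiber of $S\times A\to S$, and let $\sigma$ be a section of $T$ over $S\times\{z_0\}$. Then there are a Kummer cover $A_n\to A$, a point $w_0\in A_n(C)$ above $z_0$ and a morphism $\varphi:S\times A_n\to T$ over $S\times A$ whose restriction to $S\times\{w_0\}$ is $\sigma$.
\end{lem}

\begin{proof}
For each $n$, fix an $n$-th root $w_0$ of $z_0$. For $s\in S$, let $n(s)$ be the degree of the component through $\sigma(s)$ of the geometric fiber of $T$ at $s$. Fix $s$ and put $n=n(s)$. Let $K\subset A$ be a closed concentric annulus containing $z_0$ in its interior, $K_n$ its inverse image in $A_n$, and $T'$ the pull-back of $T$ to $S\times K_n$.

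On the geometric fiber at $s$, the covering $T'$ has a unique section with value $\sigma(s)$ at $w_0$. By uniqueness, this section is Galois invariant and descends to $\mathcal{H}(s)$. Its image $F$ is a compact open subset of the fiber $T'_s$. Since $T'$ is locally compact and Hausdorff, $F$ has a compact neighborhood $N$ with $N\cap T'_s=F$. The boundary of $N$ is compact and its image in $S$ avoids $s$. So $N$ is open and closed in $T'$ over a connected open neighborhood $S'$ of $s$.

Over $S'$, the space $N$ is thus a covering of the connected space $S'\times K_n$. It has degree one, since this is true at $s$. We obtain a morphism $\varphi:S'\times K_n\to T$. It agrees with $\sigma$ along $S'\times\{w_0\}$, because it does so at $s$. It is a morphism of coverings of $S'\times K$ which is injective on one geometric fiber, hence on all of them. By \ref{facts}(iii), it follows that $n(s')=n$ for all $s'\in S'$.

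So the function $n(s)$ is constant on $S$. The morphisms $\varphi$ obtained for varying $s$ and $K$ agree along $w_0$, hence on their common domains of definition, and they glue.
\end{proof}

\begin{prop}\label{polyannulus}
Let $S$ be a connected analytic space, $I_1,\ldots,I_r$ open intervals and $\rho:\pi_1(S\times\prod_jA(I_j))\to G$ a continuous homomorphism. Assume that $\rho$ is bounded on $S\times\{z^0\}$ for some $C$-point $z^0$ of $\prod_jA(I_j^c)$. Then the restriction of $\rho$ to $S\times\prod_jA(I^c_j)$ factors through $\pi_1^{\alg}(S)\times\widehat{\Z}(1)^r$.
\end{prop}

\begin{proof}
Let $U\subset G$ be a compact open subgroup and $S_0$ a connected component of $T_U$ over $S\times\{z^0\}$. It is finite étale over $S$. We construct inductively Kummer covers $A_j$ of $A(I_j^c)$ and liftings to $T_U$, each extending the previous one, of the morphisms
\begin{equation}
S_j=S_0\times A_1\times\cdots\times A_j\longrightarrow S\times\prod_{i\leq j}A(I_i^c)\times\{(z^0_{j+1},\ldots,z^0_r)\}.
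\end{equation}
Suppose that this is done for $j-1$. Pull $\rho$ back to $S_{j-1}\times A(I_j)$, keeping the last $r-j$ coordinates fixed. By Theorem \ref{annulus}, applied over the completed algebraic closures of the residue fields of $S_{j-1}$, the covering $T_U$ is of Kummer type on every geometric fiber of $S_{j-1}\times A(I_j^c)\to S_{j-1}$. Lemma \ref{family} then gives $A_j$ and the next lifting.

Thus every component of $T_U$ over $S\times\prod_jA(I_j^c)$ is dominated by a product of a finite étale cover of $S$ and of Kummer covers. Since this holds for all $U$, the proposition follows.
\end{proof}

\subsection{}\label{tubular}
We now prove Theorem \ref{extension}. Let $x\in X$ and let $z_1,\ldots,z_r$ be local equations of the components of $D$ through $x$. Let $W$ be a small affinoid neighborhood of $x$ and $S\subset W$ the locus where all the $z_j$ vanish. By Kiehl's tubular neighborhood theorem \cite[Theorem 1.18]{Kie}, for small $\varepsilon$ the locus $\max_j|z_j|\leq\varepsilon$ in $W$ is isomorphic to the product of $S$ and a polydisc with coordinates $z_1,\ldots,z_r$.

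So $\rho$ is defined on $S\times A(I)^r$, with $I={]a,\infty[}$ and $a$ large. Choose a $C$-point $z^0$ of $A(I^c)^r$. By \ref{bounded}, we may replace $S$ by a connected affinoid neighborhood of $x$ in $S$ such that $\rho$ is bounded on $S\times\{z^0\}$. Proposition \ref{polyannulus} gives the result, with $B$ the disc $v(z)>a+c$. \qed

\begin{rem}\label{lines}
Theorem \ref{extension} fails for the union $D$ of four suitable lines through the origin of the plane. Let $E$ be a Tate curve and $E\to\mathbb{P}^1$ its quotient by $\pm1$. Push forward the rank one local system of \ref{problem} to the complement of the four branch points. Then pull it back to the complement of the four corresponding lines. Over any polydisc around the origin, with $D$ removed, the double cover defined by $E$ is a bundle of punctured discs over $E-E[2]$. The topological $\Z$-covering of $E$ remains connected over this bundle. Hence there is no lattice near the origin.
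\end{rem}

\section{Proofs of Theorem \ref{global} and Corollary \ref{consequences}.}\label{proof3}

\subsection{}
We prove Theorem \ref{global}$(i)$. Let $\overline{X}$ be a smooth compactification of $X$ whose boundary $D$ has strict normal crossings. Let $x\in\overline{X}^{\an}$, let $R$ be the local ring of the scheme $\overline{X}$ at the image of $x$, and let $z_1,\ldots,z_r\in R$ be equations of the components of $D$ through $x$. By \ref{tubular} and \ref{groups}(a), there are a neighborhood $V$ of $x$, a connected finite étale cover $V'\to V$ and an integer $n$ such that $\rho$ has pro-$\ell$ image on the cover of $V-D$ obtained from $V'$ by extracting $n$-th roots of the $z_j$.

Finite étale covers of the germ of $\overline{X}^{\an}$ at $x$ are equivalent to finite étale $\mathcal{H}(x)$-algebras \cite[3.4.1]{Ber93}, and $R$ has dense image in $\mathcal{H}(x)$. By Krasner's lemma, $V'$ is therefore defined near $x$ by a monic polynomial $P\in R[T]$. By compactness, finitely many of the neighborhoods so obtained cover $\overline{X}^{\an}$.

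Let $X'$ be the normalization of $X$ in a finite extension of its function field in which all the corresponding polynomials $P$ and $T^n-z_j$ split. Their roots are regular functions wherever their coefficients are. Hence $X'^{\an}$ maps locally to one of the covers just constructed, and $\rho$ is locally pro-$\ell$ on it. \qed

\subsection{}
We prove Theorem \ref{global}$(ii)$. Write $X=\overline{X}-\{x_1,\ldots,x_r\}$ with $\overline{X}$ smooth and projective. By Theorem \ref{annulus}, there are disjoint open discs $B_i$ centered at $x_i$ such that $\rho$ is of Kummer type on $B_i-\{x_i\}$. Let $B_i'\subset B_i$ be smaller concentric open discs with radii in $|C^\times|$. Apply Proposition \ref{patching} to $Z=\overline{X}^{\an}-\bigcup_iB'_i$.

Choose a concentric open annulus $A_i\subset B_i-B_i'$ which avoids the boundaries of all the $X_s$. It lies in some $X_s$. Over $A_i$, the cover $Y_s$ is of Kummer type, because $\rho$ is. The same then holds for $Y$, by Proposition \ref{patching}$(ii)$ and \ref{facts}(i).

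Discard the part of $Y$ above the closed disc enclosed by $A_i$, and extend the Kummer covers over that disc instead. This gives a finite cover of $\overline{X}^{\an}$, étale outside the $x_i$, which is algebraic by GAGA. On each of the added punctured discs, $\rho$ is of Kummer type, so it has the same group $M$ as on the annulus above $A_i$. This group is pro-$\ell$. We take for $X'$ a connected component of the resulting cover of $X$. \qed

\subsection{}
We finally prove Corollary \ref{consequences}. For $(i)$, we use the following theorem of Huber \cite[\S 2]{Hub98}, which is valid because $C$ has characteristic $0$. Let $V$ be a smooth affinoid, $f$ a function on $V$ and $\mathcal{F}$ a locally constant sheaf of finite $\mathbb{F}_\ell$-vector spaces on $V^\circ=\{f\neq0\}$. Put $V_\varepsilon=\{|f|\geq\varepsilon\}$. Then the groups $H^i_c(V_\varepsilon,\mathcal{F})$, computed on the associated adic spaces, are finite, and they map isomorphically to $H^i_c(V^\circ,\mathcal{F})$ for all small $\varepsilon\in|C^\times|$. By Poincaré duality \cite[\S 7.5]{Hub96}, the groups $H^i(V_\varepsilon,\mathcal{F})$ are finite as well, and the restriction maps between them are bijective for small $\varepsilon$.

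Suppose that a $\Q_\ell$-local system $\LL$ on $V^\circ$ has a lattice $\Lambda$. Taking $\mathcal{F}=\Lambda/\ell$, we find by dévissage and passage to the limit that the $H^i(V_\varepsilon,\Lambda)$ are finitely generated over $\Z_\ell$ and independent of small $\varepsilon$. As $V_\varepsilon$ is quasi-compact, we have $H^i(V_\varepsilon,\LL)=H^i(V_\varepsilon,\Lambda)[1/\ell]$. Therefore
\begin{equation}
R\Gamma(V^\circ,\LL)=R\varprojlim_\varepsilon R\Gamma(V_\varepsilon,\LL)
\end{equation}
has finite dimensional cohomology groups.

Now let $(\overline{X},D)$ be a smooth compactification of $X$ with strict normal crossings boundary. By Theorem \ref{extension}, finitely many affinoids $V_j$ cover $\overline{X}^{\an}$, with $D$ principal on $V_j$ and $\LL$ having a lattice on $V_j-D$. Their intersections are affinoids with the same properties. The \v{C}ech spectral sequence of the covering $(V_j-D)$ of $X^{\an}$ gives $(i)$.

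Assertion $(ii)$ is Proposition \ref{polyannulus} with $S$ a point and all $I_j=\R$.

For $(iii)$, let $G$ be the Galois group, with the discrete topology. It satisfies \ref{groups}(a) for every prime. Apply Theorem \ref{global}$(ii)$ with two distinct primes $\ell,\ell'\neq p$, and take a connected finite étale cover dominating the two covers obtained. On it, the image of $\rho$ is locally both an $\ell$-group and an $\ell'$-group, hence trivial. The given covering thus becomes a topological covering over a finite étale cover, so it is tempered. \qed

\end{document}
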